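# Square-root regret for every tame bandit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct one policy for stochastic bandits on $[0,1]^d$ that has expected regret $O(\sqrt T)$ and optimisation error $O(1/\sqrt T)$ on every continuous semialgebraic or subanalytic reward function. The policy knows only $d$. The constants depend on the function, but there are no logarithmic factors and no assumptions on the zooming dimension or on the set of maximisers. The result extends to discontinuous subanalytic rewards, and to continuous rewards definable in any polynomially bounded o-minimal structure. In every other o-minimal structure, continuous definable rewards force almost linear regret.

## 1. Introduction

Let $X=[0,1]^d$ and let $f:X\to[0,1]$ be unknown. Write $f^*=\sup f$ and $\Delta=f^*-f$. In round $t$ a policy plays $x_t\in X$ and observes $Y_t=f(x_t)+\xi_t$. Given the past and $x_t$, the noise $\xi_t$ has mean zero and variance at most $1$. After $T$ rounds the policy recommends a point $\hat x_T$. Its *regret* is $R_T=\sum_{t\le T}\Delta(x_t)$, and its *error* is $\Delta(\hat x_T)$.

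We ask for which $f$ regret of order $\sqrt T$ is attainable without prior information.

### Previous results

For Lipschitz rewards the optimal regret exponent is $(d+1)/(d+2)$. Kleinberg, Slivkins and Upfal [14] showed that this remains true when the constant may depend on $f$. The zooming algorithm [14] and HOO [6] have regret $\tilde O(T^{(\beta+1)/(\beta+2)})$, where $\beta$ is a zooming or near-optimality dimension. Roughly, $\varepsilon^{-\beta}$ cells of oscillation $\varepsilon$ cover the $\varepsilon$-optimal arms.

Building on Slivkins [22], Bull [7] removed the need to know the smoothness and allowed the cells to be adaptively chosen axis-parallel boxes. His policy has regret $\tilde O(\sqrt T)$ on a class that includes all continuous functions with finitely many maxima, each of the form

$$\Delta(x)\sim\|B(x-x^*)\|^{\alpha}\quad(B\text{ positive definite})\qquad\text{or}\qquad\Delta(x)\sim\sum_i c_i|x_i-x_i^*|^{\alpha_i}.\tag{1}$$

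Other adaptive methods [23, 11, 4] bound the error in terms of the near-optimality dimension of a given partition. Potfer and Perchet [21] recently improved the zooming bound when the set of maximisers is large. Regret $\tilde O(\sqrt T)$ is also known under specific shape assumptions, including concavity [2] and several one-dimensional conditions [3, 8]. Hölder smoothness of order $s$ gives the exponent $(d+s)/(d+2s)$ [16].

These results do not give $\sqrt T$ for some very simple functions. Consider the ridge

$$\Delta(x,y)\asymp|y-\varphi(x)|^\alpha+(x-x_0)^2,\qquad 0<\alpha\le1,$$

where $\varphi$ is an unknown nonlinear analytic function, $\varphi'(x_0)\neq0$, and the maximiser is interior. The $\varepsilon$-optimal set is a slanted strip of length $\varepsilon^{1/2}$ and width $\varepsilon^{1/\alpha}$. Hence $\beta\ge1/\alpha-1/2$, for both balls and axis-parallel boxes. The resulting guarantee is $T^{3/5}$ at $\alpha=1$, and its exponent tends to $1$ as $\alpha\to0$. Even for the polynomial gap $(y-x)^2+(x-x_0)^4$, Bull's theorem gives at best $T^{5/9}$.

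### New results

An *o-minimal structure* is a collection of subsets of the spaces $\mathbb R^n$, called *definable*, with the following properties. It contains the semialgebraic sets. It is closed under Boolean operations, products and projections. Its subsets of $\mathbb R$ are finite unions of points and intervals.

A function is definable if its graph is. The structure is *polynomially bounded* if every definable function $\mathbb R\to\mathbb R$ grows at most polynomially at $+\infty$. The main polynomially bounded examples are the semialgebraic sets, the globally subanalytic sets, and the expansion of the latter by all real powers [10, 19].

**Definition.** The function $f$ is *tame* if there are a nondegenerate closed box $U\subseteq X$ with rational corners, a constant $A$, and a function $h:U\to[0,1]$ such that

$$h\le\Delta\le Ah\quad\text{on }U,$$

and one of the following holds.

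* **(a)** $h$ is definable in a polynomially bounded o-minimal structure, and there is a point of $U$ at which $h$ is continuous and equal to zero.
* **(b)** $h$ is globally subanalytic, and $\{h<\varepsilon\}$ has positive volume for every $\varepsilon>0$.

Nothing is assumed outside $U$, and inside $U$ only the order of magnitude of $\Delta$ matters.

Case (a) includes all continuous semialgebraic and subanalytic rewards, such as ReLU networks of any size. It also includes the ridges above and all the examples (1). Case (b) allows jumps, such as those caused by unknown semialgebraic feasibility constraints. Its volume condition cannot be dropped, as the indicator of an unknown point shows.

**Theorem 1.** For each $d$ there is a deterministic policy, which does not know the horizon, such that for every tame $f$ there is $C_f<\infty$ with

$$\mathbb E R_T\le C_f\sqrt T,\qquad \mathbb E\,\Delta(\hat x_T)\le C_f/\sqrt T\qquad\text{for all }T\ge1.$$

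Neither the rates nor the class of structures can be improved. Let $\log_{(k)}$ denote the $k$-fold iterate of $t\mapsto\log(e+t)$.

**Theorem 2.** Let $d=1$, let the rewards be Bernoulli, and fix any policy, possibly randomised.

1. There is a continuous piecewise linear $f$ with $\mathbb ER_T\ge\sqrt T/16$ for infinitely many $T$. There is also one with $\mathbb E\Delta(\hat x_T)\ge1/(16\sqrt T)$ for infinitely many $T$.
2. In any o-minimal structure that is not polynomially bounded, and for any $k\geq 1$, there is a continuous definable $f$ with $\mathbb ER_T\ge T/\log_{(k)}T$ for all large $T$.

Together these theorems give a dichotomy: **the continuous rewards definable in an o-minimal structure admit $O(\sqrt T)$ regret if and only if the structure is polynomially bounded.** Otherwise no exponent below $1$ is attainable.

The method also applies without noise. There, the known guarantees for optimistic partitioning methods are only polynomial in $1/\varepsilon$ when $\beta>0$ [20, 4].

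**Theorem 3.** For each $d$ there is a deterministic algorithm that, for every tame $f$, evaluates an $\varepsilon$-optimal point within $O_f(\log^{m+1}(1/\varepsilon))$ exact evaluations, as $\varepsilon\to0$. Here $m=d$ in case (a), and $m$ depends on $f$ in case (b).

The dependence of $C_f$ on $f$ is unavoidable, because the minimax lower bound $T^{(d+1)/(d+2)}$ already holds for a single piecewise linear bump that shrinks with $T$. Theorem 1 uses instance-dependent constants in the sense of [14], so it is consistent with the minimax obstructions to adaptation in [17, 12]. Our constants are not explicit, and we do not claim that the policy is practical.

### Outline

We eliminate one coordinate at a time. In one variable, a definable sublevel set has boundedly many endpoints, so boundedly many brackets follow it from one level to the next. Bracketing goes back at least to Kiefer [13].

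The difficulty is to nest such searches. Exact maximisation over a coordinate preserves definability, but it cannot be done cheaply because sections may contain arbitrarily thin spikes. A cheap search has an output that need not be definable in the remaining coordinates.

We therefore trap the outcome of a cheap search between two definable sets. Each is defined by the existence of a continuous path of brackets. We build arbitrarily long chains of such sets inside one definable family. A definable family has only finitely many growth exponents, so many consecutive sets in the chain have comparable size. This allows the next coordinate to be searched.

The resulting search makes only boundedly many comparisons at the finest precision. Noise and unknown parameters then cost only a constant factor.

## 2. Facts from tame geometry

A *definable family* is the family of fibres of one definable set. Anything specified by a first-order formula involving definable sets is definable. We write $|E|$ for Lebesgue measure on $\mathbb R$, and use the following published facts.

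* **(O1)** A definable function of one variable is, on each of finitely many intervals covering all but finitely many points of its domain, continuous and either constant or strictly monotone. A definable function on a box is continuous on a definable open subset of full measure [9, Ch. 3].
* **(O2)** The members of a definable family of subsets of $\mathbb R$ have a uniformly bounded number of boundary points [9, Ch. 3]. In particular, the measure of a bounded member is a definable function of the parameter.
* **(O3)** For a definable family $(E_\theta)$, the relation "$p$ and $p'$ are joined by a continuous path in $E_\theta$" is definable in $(\theta,p,p')$. Indeed, cell decomposition splits all fibres simultaneously into boundedly many cells. The components are determined by which cells meet the closures of which others, and they are path connected [9, Chs. 3 and 6].
* **(O4)** If $w(\theta,v)\ge0$ is definable in a polynomially bounded structure, there is a finite set $\Lambda\subset\mathbb R$ with the following property. For each $\theta$, either $w(\theta,v)=0$ for all small $v>0$, or $w(\theta,v)\sim cv^\lambda$ as $v\downarrow0$ for some $c>0$ and $\lambda\in\Lambda$ [19, Prop. 5.2; 10].
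* **(O5)** An o-minimal structure that is not polynomially bounded defines the exponential function [18].
* **(O6)** If $p$ is in the closure of a subanalytic set $\Omega$, there is a curve $c$, analytic near $0$, with $c(0)=p$ and $c(t)\in\Omega$ for small $t>0$ [5].

**Iterated limits.** Fix $a\in\mathbb R^m$. For $k\le m$ and a bounded definable function $g$ on $\mathbb R^k$, put

$$\operatorname{Lim}_k g=\lim_{x_k\downarrow a_k}\cdots\lim_{x_1\downarrow a_1}g(x).$$

These limits exist by (O1) and are definable in any further parameters. The iterated limit of an indicator is $0$ or $1$. Call a definable set $E\subseteq\mathbb R^k$ *large* if $\operatorname{Lim}_k1_E=1$. For $k=0$, this means that $E$ is the one-point space $\mathbb R^0$. We use three elementary properties.

* Finite intersections and definable supersets of large sets are large.
* If $g\ge0$ and $\operatorname{Lim}_kg=0$, then $\{g\le\varepsilon\}$ is large for every $\varepsilon>0$. This follows from $\varepsilon1_{\{g>\varepsilon\}}\le g$.
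* $\operatorname{Lim}_k$ commutes with integration of a bounded definable function over a bounded interval in a further variable. This is dominated convergence, applied $k$ times.

A *chart* is a map $\psi=\pi_U\circ P:\mathbb R^m\to X$. Here $P$ is a polynomial map with rational coefficients, and $\pi_U$ is the nearest-point projection onto a rational box $U\subseteq X$. There are countably many charts.

**Lemma 4.** If $f$ is tame, there are a chart $\psi$, a point $a\in\mathbb R^m$, and a function $H:\mathbb R^m\to[0,1]$ definable in a polynomially bounded structure, such that

$$H\le\Delta\circ\psi\le AH,\qquad\operatorname{Lim}_mH=0.$$

In case (a) we can take $m=d$.

*Proof.* We always take $H=h\circ\psi$. In case (a), let $\psi=\pi_U$ and let $a$ be the given zero of $h$.

In case (b), let $O\subseteq U$ be a definable set, open in $\mathbb R^d$ and of full measure in $U$, on which $h$ is continuous. The set

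$$\Omega=\{(x,s):x\in O,\ h(x)<s<2\}$$

is open and subanalytic. By the volume condition and compactness, its closure contains a point $(x^*,0)$. Let $c$ be a curve given by (O6) at this point.

The distance from $c(t)$ to the complement of $\Omega$ is positive and definable for small $t>0$. By (O4), it is at least $t^D$ for some integer $D\ge1$ and all small $t>0$. Hence the degree-$D$ Taylor polynomial $(\gamma(t),\sigma(t))$ of $c$ also lies in $\Omega$ for small $t>0$. Thus $\gamma(t)\in O$ and $h(\gamma(t))<\sigma(t)\to0$.

Let $\psi(\theta,t)=\pi_U\big(\sum_{i=0}^D\theta_it^i\big)$, where $\theta_i\in\mathbb R^d$ and $t$ is the last coordinate. Let $a=(\theta^*,0)$, where $\theta^*$ lists the coefficients of $\gamma$. For each small $t>0$, the function $H(\cdot,t)$ is continuous at $\theta^*$. The inner limits therefore give $h(\gamma(t))$, and the last limit gives $0$. ∎

## 3. Searching with approximate comparisons

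A *query* is a pair $(x,j)$, where $x\in X$ and the integer $j\ge0$ is its *level*. Answers are *valid* if they are

$$\text{YES whenever }\Delta(x)\le2^{-j},\qquad\text{NO whenever }\Delta(x)>8\cdot2^{-j}.$$

Between these thresholds, answers may be arbitrary and inconsistent.

**Theorem 5.** There is a list of deterministic procedures $\mathcal A_1,\mathcal A_2,\dots$ and positive integers $C_\nu,m_\nu$, depending only on $d$, with these properties.

1. On input $J\ge0$, whatever the answers, $\mathcal A_\nu$ halts and returns a point of $X$. It uses only levels at most $J$. For each $0\le j\le J$, it makes at most $C_\nu(J-j+1)^{m_\nu}$ queries of level at least $j$.
2. For every tame $f$ there are $\nu$ and $C$ such that, for every $J$ and all valid answers, the output $x$ of $\mathcal A_\nu$ satisfies $\Delta(x)\le C2^{-J}$. In case (a) we can take $m_\nu=d$.

Fix a tame $f$ and take $\psi,a,H$ from Lemma 4.

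**Definition.** A *ladder of height $n$ in $\mathbb R^k$* consists of sets $S_i(v)\subseteq\mathbb R^k$, for $0\le i\le n$ and $v>0$, and procedures $\mathsf{Test}_i(x,J)$, for $0\le i<n$. Each *rung* $S_i=\{(x,v):x\in S_i(v)\}$ must be definable, and the following must hold for some constant $C$.

* **(L1)** $S_i(v)\subseteq S_i(v')$ for $v\le v'$, and $S_i(2v)\subseteq S_{i+1}(v)$.
* **(L2)** $S_0(v)$ is large for every $v>0$.
* **(L3)** Suppose the answers are valid. If $x\in S_i(2^{-J})$, then $\mathsf{Test}_i(x,J)$ accepts. If it accepts, then $x\in S_{i+1}(2^{-J})$, and it returns a *witness* $\hat x\in X$ with $\Delta(\hat x)\le C2^{-J}$.
* **(L4)** Whatever the answers, $\mathsf{Test}_i(x,J)$ halts and uses only levels at most $J$. For $0\le j\le J$, it makes at most $C(J-j+1)^{m-k}$ queries of level at least $j$.

Any block of consecutive rungs, with its tests, is again a ladder.

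**Proposition 6.** For each $k=m,m-1,\dots,0$ there is a definable family $\mathcal F_k$ such that, for every $n\ge1$, some ladder of height $n$ in $\mathbb R^k$ has all its rungs in $\mathcal F_k$.

It is essential that $\mathcal F_k$ does not depend on $n$.

**The case $k=m$.** Enlarge $A$ to a power of two with $A\ge1$, and set

$$S_i(v)=\{H\le(8A)^iv\}.$$

These rungs belong to the family $\{(x,v):H(x)\le\theta v\}$, $\theta>0$. Properties (L1) and (L2) are immediate.

To perform $\mathsf{Test}_i(x,J)$, define the integer $j$ by $2^{-j}=A(8A)^i2^{-J}$. If $j<0$, accept. Otherwise query $(\psi(x),j)$ and accept exactly when the answer is YES. The witness is $\psi(x)$.

If $x\in S_i(2^{-J})$, then $\Delta(\psi(x))\le2^{-j}$, so the test accepts. If it accepts, then

$$H(x)\le\Delta(\psi(x))\le8\cdot2^{-j}=(8A)^{i+1}2^{-J}.$$

This proves (L3). There is at most one query, which gives (L4).

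## 4. Eliminating a coordinate

Assume Proposition 6 for some $k\ge1$. We prove it for $k-1$. Write points of $\mathbb R^k$ as $(x,y)\in\mathbb R^{k-1}\times\mathbb R$. For $S\in\mathcal F_k$, define the sections and the limiting section

$$S^x(v)=\{y:(x,y)\in S(v)\},\qquad S^*(v)=\big\{y:\{x:(x,y)\in S(v)\}\text{ is large}\big\}.$$

Let $w_S(v)$ be the supremum of the lengths of intervals $I$ such that

$$a_k\in I\subseteq[a_k-1,a_k+1],\qquad|I\setminus S^*(v)|=0.$$

This function is definable jointly in $v$ and the parameter of $S$. Let $\Lambda$ be its finite set of exponents from (O4).

Given $n$, put $K=6n+2$ and $\mu=K\cdot\#\Lambda$. Take a ladder of height $\mu+n$ with rungs in $\mathcal F_k$. Its limiting sections inherit the inclusions (L1). By (L2), each $S_i^*(v)$ contains an interval $(a_k,a_k+\varepsilon)$.

Suppose first that some rational $y_0$ lies in $S_\mu^*(v)$ for all $v>0$. Then

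$$S'_i(v)=\{x:(x,y_0)\in S_{\mu+i}(v)\},\qquad0\le i\le n,\tag{2}$$

is a ladder with tests $\mathsf{Test}_{\mu+i}((x,y_0),J)$. In Sections 4.1–4.4 we assume that there is no such rational.

### 4.1 Finding rungs of comparable width

For $i\le\mu$, the definable set $\bigcap_vS_i^*(v)$ contains no rational, so it is finite. Therefore

$$g_i(y)=\inf\big(\{v:y\in S_i^*(v)\}\cup\{1\}\big)$$

is positive on a punctured neighbourhood of $a_k$. It tends to zero as $y\downarrow a_k$. For $v<1$,

$$\{g_i<v\}\subseteq S_i^*(v)\subseteq\{g_i\le v\}.$$

By (O1), choose $\eta\in(0,1)$ so that the following holds on each of $[a_k-\eta,a_k)$ and $(a_k,a_k+\eta]$. Each $g_i$ is either bounded away from zero, or is continuous and strictly monotone with limit zero at $a_k$.

It follows that, for all small $v$, the set $S_i^*(v)\cap[a_k-\eta,a_k+\eta]$ agrees up to finitely many points with a closed interval $I_i(v)\ni a_k$. Its length is $w_i(v):=w_{S_i}(v)>0$. Its endpoints are continuous in $v$ and tend to $a_k$ as $v\downarrow0$. Moreover, $I_i(v)\subseteq I_{i+1}(v)$.

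The exponents of $w_0,\dots,w_\mu$ are thus nonincreasing and lie in $\Lambda$. By the choice of $\mu$, some $K+1$ consecutive ones are equal. Keep only those rungs and renumber them $0,\dots,K$.

We can now choose $v_0=2^{-j_0}<1$ and a rational $\rho\in(0,1/8]$ so that, for $0<v\le v_0$, the description above holds and

$$w_0(v)\ge8\rho\,w_K(v),\qquad5w_K(v)\le\eta.\tag{3}$$

### 4.2 Brackets

Put $\tau=\rho/(3n+3)$ and $\mathcal P=\mathbb R\times(0,\infty)\times(0,v_0]$. A point $p=(y,r,v)\in\mathcal P$ has

$$\operatorname{core}(p)=[y-\rho r,y+\rho r],\qquad\operatorname{flanks}(p)=[y-2r,y-r]\cup[y+r,y+2r].$$

For $0\le l\le3n+1$, define

$$E_l(x,p)=\big(\operatorname{core}(p)\setminus S_l^x(v)\big)\cup\big(\operatorname{flanks}(p)\cap S_{K-l}^x(v)\big).$$

Call $p$ an *$l$-bracket for $x$* if $|E_l(x,p)|\le(l+1)\tau r$. In words, most of the core is inside one rung, and most of the flanks are outside a rung containing it. Since $E_{l+1}\subseteq E_l$, the condition weakens as $l$ increases.

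Let $q=\lceil19/\tau\rceil$. A *cell of layer $j>j_0$* is a box

$$2^s\Big[\frac tq,\frac{t+1}q\Big]\ \times\ 2^s\Big[1+\frac bq,1+\frac{b+1}q\Big]\ \times\ [2^{-j},2^{1-j}],$$

with integers $s,t$ and $0\le b<q$. Its *corner* is its coordinatewise smallest point. The cells cover $\mathcal P$, each cell meets at most $36$ cells, and a compact subset of $\mathcal P$ meets finitely many cells.

By (O2), fix $N$ bounding the number of boundary points of all the sets $S_i^x(v)$.

**Claim A (stability).** Let $l\le3n$, and let $p,p'$ lie in the same cell. If $p$ is an $l$-bracket for $x$, then $p'$ is an $(l+1)$-bracket for $x$.

*Proof.* Write $p'=(y',r',v')$. Since $v/v'\in[1/2,2]$, property (L1) gives

$$S_l(v)\subseteq S_{l+1}(v'),\qquad S_{K-l-1}(v')\subseteq S_{K-l}(v).$$

So a point of $E_{l+1}(x,p')$ belongs to $E_l(x,p)$, unless it lies in $\operatorname{core}(p')\setminus\operatorname{core}(p)$ or in $\operatorname{flanks}(p')\setminus\operatorname{flanks}(p)$.

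Both $|y-y'|$ and $|r-r'|$ are at most $r'/q$. Each of the six interval endpoints therefore moves by at most $3r'/q$. Using $(l+1)\tau\le1$,

$$|E_{l+1}(x,p')|\le(l+1)\tau r+\frac{18r'}q\le(l+1)\tau r'+\frac{19r'}q\le(l+2)\tau r'.\qquad∎$$

**Claim B (few brackets).** There is an integer $M$ such that, for every $x$ and $j$, at most $M$ cells of layer $j$ have a corner that is a $(3n+1)$-bracket for $x$.

*Proof.* For $l=3n+1$ we have $K-l=l$, so the core and flanks refer to the same set $G=S^x_{3n+1}(2^{-j})$. Let $(y,r,2^{-j})$ be such a corner. Its exceptional set $E_l$ has measure less than $\rho r$.

The core therefore contains two points of $G$ at distance at least $\rho r$, and each flank contains a point outside $G$. Hence $G$ has boundary points $\theta_1<\theta_2$ with

$$\rho r\le\theta_2-\theta_1\le4r,\qquad|y-\theta_1|\le2r.$$

There are at most $N^2$ such pairs. For each pair, these inequalities allow at most $\log_2(4/\rho)+2$ values of the cell index $s$, and $O(q^2)$ corners for each $s$. ∎

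**Claim C (examining a cell).** Let $l\le3n$ and $L=\lceil8(2N+6)/\tau\rceil$. A cell of layer $j$, with corner $p$, can be examined using at most $L$ calls of the form $\mathsf{Test}_i(\cdot,j)$, so that with valid answers:

* if $p$ is an $l$-bracket for $x$, the cell passes;
* if the cell passes, then $p$ is an $(l+1)$-bracket for $x$, and at least one of the calls accepted.

*Proof.* Divide $[y-2r,y+2r]$ into $L$ equal intervals and consider their midpoints $s$. Flag a midpoint in the core if $\mathsf{Test}_l((x,s),j)$ rejects. Flag a midpoint in the flanks if $\mathsf{Test}_{K-l-1}((x,s),j)$ accepts. The cell passes if

$$\frac4L\,\#\{\text{flagged midpoints}\}\le\Big(l+\frac32\Big)\tau.$$

By (L3), every flagged midpoint is in $E_l(x,p)$, and every midpoint in $E_{l+1}(x,p)$ is flagged.

Each of these two sets has at most $2N+6$ boundary points. For any $E\subseteq[y-2r,y+2r]$ with that property,

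$$\left|\frac4L\,\#\{\text{midpoints in }E\}-\frac{|E|}r\right|\le\frac{4(2N+6)}L\le\frac\tau2.$$

This gives both implications about brackets.

The same estimate shows that the normalised number of core midpoints is at least $2\rho-\tau/2>(l+3/2)\tau$. So a passing cell has an unflagged core midpoint, whose call accepted. ∎

### 4.3 The new rungs

Let $c(v)$ be the midpoint of $I_0(v)$. Call $p=(y,r,v)\in\mathcal P$ *perfect* if

$$|y-c(v)|\le w_0(v)/4,\qquad w_K(v)\le r\le2w_K(v).$$

By (3), the core of a perfect point lies in $I_0(v)$. Its flanks lie in $[a_k-\eta,a_k+\eta]$ and miss the interior of $I_K(v)$. Consequently,

$$\operatorname{Lim}_{k-1}|E_0(\cdot,p)|=|\operatorname{core}(p)\setminus S_0^*(v)|+|\operatorname{flanks}(p)\cap S_K^*(v)|=0.\tag{4}$$

Fix a perfect point $p_0=(y_0,r_0,v_0)$ with rational coordinates. For $0\le i\le n$ and $u>0$, define the new rungs as follows:

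> $x\in S'_i(u)$ if $2^iu\ge v_0$, or if there is a continuous path in $\mathcal P$, consisting of $(3i+1)$-brackets for $x$, from $p_0$ to a point with $v\le2^iu$.

*Definability.* By (O2) and (O3), a single formula defines these rungs. Its parameters are those of two members of $\mathcal F_k$, together with the real numbers $\rho$, $(3i+2)\tau$, $y_0$, $r_0$, $v_0$ and $2^i$. Let $\mathcal F_{k-1}$ consist of the sets given by this formula for arbitrary parameter values, and of all sections of members of $\mathcal F_k$ as in (2). This is a definable family that does not depend on $n$.

*Property (L1).* This follows from the definition, because the bracket condition weakens as its index increases.

*Property (L2).* Only $u<v_0$ needs an argument. Move linearly from $p_0$ to $(c(v_0),w_K(v_0),v_0)$, then follow $(c(v),w_K(v),v)$ down to $v=u$. This is a compact path $\Gamma$ of perfect points.

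Choose one point of $\Gamma$ in each of the finitely many cells that it meets. By (4), the set of $x$ for which all the chosen points are $0$-brackets is large. For each such $x$, Claim A shows that $\Gamma$ consists of $1$-brackets. Hence $S'_0(u)$ is large.

### 4.4 The new tests

Fix $i<n$. If $J-i\le j_0$, then $\mathsf{Test}'_i(x,J)$ accepts and returns the origin. This satisfies (L3), since $S'_{i+1}(2^{-J})=\mathbb R^{k-1}$ and $\Delta\le1\le2^{j_0+n}2^{-J}$.

Otherwise, run a breadth-first search on the cells of layers $j_0+1,\dots,J-i$. Two cells are neighbours if they intersect.

1. Start at a fixed cell containing $p_0$.
2. Examine cells by Claim C with $l=3i+2$. When a cell passes, queue those neighbours that have not been queued before.
3. Accept as soon as a cell of layer $J-i$ passes. Return the witness of an accepting call made for that cell, or the origin if there is none.
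4. Reject if the queue is exhausted, or if more than $108M+1$ cells of one layer would have to be examined.

*Property (L4).* For each layer $j'$ there are at most $(108M+1)L$ calls to old tests. Only layers with $j\le j'\le J$ produce queries of level at least $j$. The number of such queries is therefore at most

$$(108M+1)\,L\,C\,(J-j+1)^{m-k+1}.$$

*Property (L3).* Assume that the answers are valid. The corner of a passing cell is a $(3i+3)$-bracket, so by Claim B at most $M$ cells pass in each layer. Every examined cell except the first is a neighbour of a passing cell in one of three layers. Thus the cap in step 4 never causes rejection.

Suppose $x\in S'_i(2^{-J})$. Stop its path when it first reaches $v=2^{i-J}$. By Claims A and C, every cell of the searched layers that meets this path passes when examined. These finitely many closed cells cover a connected set and all meet it, so their intersection graph is connected. They include the starting cell and a cell of the last layer. The test therefore accepts.

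Conversely, suppose the test accepts. A chain of intersecting passing cells joins the starting cell to the last layer. By Claim A, every point of these cells is a $(3i+4)$-bracket. Since cells are convex, they contain a path from $p_0$ to a point with $v=2^{i-J}$. Hence $x\in S'_{i+1}(2^{-J})$. By Claim C, the last cell supplies a witness with gap at most $C2^{i-J}\le C2^n2^{-J}$.

This proves Proposition 6. ∎

**Proof of Theorem 5.** Take a ladder of height $1$ in $\mathbb R^0$. By (L2) and (L3), its test always accepts when the answers are valid, and it returns a point with gap at most $C2^{-J}$.

The tests never use a description of $H$ or of a rung. Each is specified by a chart and finitely many rational numbers: the constant $A$, and for each coordinate the rung indices together with either $y_0$ or $(n,\rho,p_0,N,M)$. So there are only countably many procedures of this form. List all of them, making each return the origin when it rejects. The bound (L4) holds for every one, with a constant determined by its specification. ∎

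## 5. Proof of Theorem 1

Fix a tame $f$, and let $\nu_*$ be an index that works for it in Theorem 5.

### 5.1 Answering queries with noisy rewards

Let $z\in[0,1]$ be a guess for $f^*$. The routine $\mathsf{Run}(\nu,J,z)$ executes $\mathcal A_\nu$ on input $J$. To answer a query $(x,j)$, it sets

$$v=2^{-j},\qquad n_j=64\,C_\nu(J-j+1)^{m_\nu+2}\,4^j,$$

and plays $x$ up to $n_j$ times. It answers NO as soon as the sum of $z-Y_t$ over these plays exceeds $4vn_j$. If that never happens, it answers YES.

**Lemma 7.** There is an integer $C\ge1$ such that the following holds whenever $0\le z-f^*\le2^{-J}$. With probability at least $31/32$, conditionally on the history before it starts, $\mathsf{Run}(\nu_*,J,z)$

* makes at most $C4^J$ plays;
* keeps the running sum of $z-Y_t$ at most $C2^J$ throughout;
* returns a point with gap at most $C2^{-J}$.

*Proof.* By Kolmogorov's inequality for martingales, the partial sums of the noise within a level-$j$ query leave $[-vn_j,vn_j]$ with conditional probability at most $1/(v^2n_j)$. By Theorem 5(1), the probability that this happens in any query is at most

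$$\sum_{j=0}^J\frac1{64(J-j+1)^2}<\frac1{32}.$$

Suppose it does not happen. We have $\Delta(x)\le z-f(x)\le\Delta(x)+v$. If $\Delta(x)\le v$, the sums of $z-Y_t$ stay at most $3vn_j$, and the answer is YES. If $\Delta(x)>8v$, the sum after $n_j$ plays would exceed $7vn_j$, so the answer is NO. All answers are valid, which gives the third assertion.

A single increment $z-Y_t$ is at most $1+2vn_j\le3vn_j$. Hence all partial sums within a query are at most $7vn_j$. There are at most $N_j=C_{\nu_*}(J-j+1)^{m_{\nu_*}}$ queries of level $j$, and

$$\sum_{j\le J}N_jn_j=O(4^J),\qquad\sum_{j\le J}7N_j2^{-j}n_j=O(2^J).$$

This gives the first two assertions. ∎

If the run is interrupted at a stopping time, the same proof gives the first two bounds for the plays actually made.

### 5.2 The policy

We try all procedures and all guesses with summable budgets. This is in the spirit of Levin's universal search [15] and of regret balancing [1].

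The policy works in phases $k=0,1,\dots$. It maintains an incumbent $x^{(k)}$, initially the origin, and always recommends the current incumbent. Phase $k$ has three steps.

**Step 1.** Play $x^{(k)}$ exactly $4^k$ times. Let $\ell$ be the average reward, clipped to $[0,1]$. Give $x^{(k)}$ the score $\ell$.

**Step 2.** Perform one *job* for each triple $(\nu,i,s)$ of positive integers with $i\le k$ and $W:=(3\nu is)^2\le2^k$. Set

$$J=k-i,\qquad z=\min(1,\ell+s2^{-J}),\qquad b=2^k/W.$$

Execute $\mathsf{Run}(\nu,J,z)$, and then validate its output by playing it $\lceil b^2\rceil$ times. The score of the output is its validation average minus $W^32^{-k}$.

Abandon the job, without a score, if $\mathsf{Run}$ asks for more than $b^2$ plays, or as soon as the sum of $\ell-Y_t$ over the whole job exceeds $9b$.

**Step 3.** Let $x^{(k+1)}$ be the first point with the highest score.

Over all triples, $\sum1/W\le(\pi^2/6)^3/9<1/2$. Thus, within a phase,

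$$\sum b\le2^k/2,\qquad\sum b^2\le4^k/4.\tag{5}$$

Since $b\ge1$, a job makes at most $3b^2$ plays. Phase $k$ therefore lasts between $4^k$ and $2\cdot4^k$ rounds.

### 5.3 Analysis

Write $D_k=\Delta(x^{(k)})$, and within phase $k$ write $g=f^*-\ell$. The variance bound gives

$$\mathbb E|\ell-f(x^{(k)})|\le2^{-k},\qquad\mathbb E|g|\le\mathbb ED_k+2^{-k}.\tag{6}$$

**Regret of a phase.** Within a job, $\Delta(x_t)=g+(\ell-Y_t)+\xi_t$. Sum this identity over all plays but the last, and bound the last gap by $1$. The regret of the job is at most

$$1+3b^2|g|+9b+\Xi,$$

where $\Xi$ is the largest absolute partial sum of the noise during the job. By Doob's inequality, $\mathbb E\Xi\le2\sqrt3\,b\le4b$. The expected regret of the job is thus at most $14b+3b^2\mathbb E|g|$. Adding Step 1 and using (5) and (6),

$$\mathbb E[\text{regret of phase }k]\le2\cdot4^k\,\mathbb ED_k+8\cdot2^k.\tag{7}$$

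**Overestimation.** Let $Z$ be the maximum of $(\text{score of }x-f(x))_+$ over the scores given in the phase.

For a job, let $\zeta$ be the sum of the noise over the validation plays actually made, divided by $\lceil b^2\rceil$. Then $\mathbb E\zeta^2\le b^{-2}=W^24^{-k}$. Since $(\zeta-c)_+\le\zeta^2/(4c)$ for $c>0$,

$$\mathbb E(\zeta-W^32^{-k})_+\le\frac{2^{-k}}{4W}.$$

Summing over jobs and including the incumbent gives

$$\mathbb EZ\le2\cdot2^{-k}.\tag{8}$$

**Progress.** Let $V\ge\ell$ be the highest score. We claim that there is a constant $C'$ such that, conditionally on the history through Step 1,

$$g\ge C'2^{-k}\quad\Longrightarrow\quad\Pr(V\ge f^*-g/8)\ge15/16.\tag{9}$$

Take $C$ from Lemma 7, and let $J$ be the least integer with $C2^{-J}\le g/16$. Then $J\ge0$ and $g2^J<32C$. Set $s=\lceil g2^J\rceil\le32C$ and $i=k-J$. For the triple $(\nu_*,i,s)$,

$$0\le z-f^*\le2^{-J},\qquad2^i>\frac{C'}{32C},\qquad W\le(96\nu_*C)^2i^2.$$

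Choose $C'$ so large that the last two inequalities force $i\ge1$ and $2^i\ge2CW^3$. The triple is then one of the jobs of phase $k$, and its budget satisfies $b=2^J2^i/W\ge C2^J$.

Since $\ell\le z$, Lemma 7 shows that the following holds with probability at least $31/32$. The run finishes within $b^2$ plays, keeps the sum of $\ell-Y_t$ at most $b$, and returns a point $x$ with $\Delta(x)\le g/16$. In particular, $f(x)\ge\ell$.

By Kolmogorov's inequality, the partial sums of the validation noise stay in $[-8b,8b]$ with conditional probability at least $1-\lceil b^2\rceil/(64b^2)\ge31/32$.

On both events the job is not abandoned. Since $W\ge9$, its score is at least

$$f^*-\frac g{16}-\frac8b-W^32^{-k}\ \ge\ f^*-\frac g{16}-2W^32^{-k}\ \ge\ f^*-\frac g{16}-2^{-J}\ \ge\ f^*-\frac g8.$$

This proves (9).

**Conclusion.** We always have $f^*-V\le g$. Together with (9), this gives

$$\mathbb E(f^*-V)_+\le\tfrac14\mathbb E|g|+C'2^{-k}.$$

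Also $D_{k+1}\le(f^*-V)_++Z$. By (6) and (8),

$$\mathbb ED_{k+1}\le\tfrac14\mathbb ED_k+(C'+3)2^{-k}.$$

Induction gives $\mathbb ED_k\le C''2^{-k}$ with $C''=4(C'+3)$. By (7), phase $k$ has expected regret at most $(2C''+8)2^k$.

If round $T$ belongs to phase $k$, then $T/3\le4^k\le4T$. Since gaps are nonnegative,

$$\mathbb ER_T\le\sum_{k:\,4^k\le4T}(2C''+8)2^k=O_f(\sqrt T),$$

$$\mathbb E\Delta(\hat x_T)\le\sum_{k:\,4^k\ge T/3}C''2^{-k}=O_f(1/\sqrt T).\qquad∎$$

## 6. Proofs of Theorems 2 and 3

**Proof of Theorem 2(1).** This is the standard two-point argument, averaged over the parameter. Let

$$f_\theta(x)=\tfrac34-\tfrac12|x-\theta|,\qquad\theta\in[0,1],$$

and put $\delta=1/(2\sqrt T)$. The means under $\theta$ and $\theta+\delta$ lie in $[1/4,3/4]$ and differ by at most $\delta/2$. The Kullback–Leibler divergence over $T$ rounds is therefore at most $4T\delta^2/3=1/3$. By Pinsker's inequality, the total variation distance is less than $1/2$.

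Let $\tilde x_T$ be either $\hat x_T$ or a uniformly chosen one of $x_1,\dots,x_T$. Since $\Delta_\theta+\Delta_{\theta+\delta}\ge\delta/2$ everywhere,

$$\mathbb E_\theta\Delta_\theta(\tilde x_T)+\mathbb E_{\theta+\delta}\Delta_{\theta+\delta}(\tilde x_T)\ge\frac\delta4=\frac1{8\sqrt T}.$$

So the set of $\theta$ with $\mathbb E_\theta\Delta_\theta(\tilde x_T)\ge1/(16\sqrt T)$ has measure at least $(1-\delta)/2\ge1/4$. The set of $\theta$ that belong to infinitely many of these sets also has measure at least $1/4$. The two choices of $\tilde x_T$ give the two assertions. ∎

**Proof of Theorem 2(2).** Put $\omega(0)=0$ and $\omega(t)=1/(2\log_{(k+2)}(1/t))$ for $t>0$. This function is continuous and increasing. By (O5), each function

$$f_\theta(x)=\tfrac34-\omega(|x-\theta|)$$

is definable.

Fix the internal randomness of the policy. Since rewards are binary, fewer than $2^T$ points can be played in the first $T$ rounds, over all possible reward sequences. Let $p_T(\theta)$ be the probability, over the internal randomness, that one of these points is within $8^{-T}$ of $\theta$.

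Then $\int_0^1p_T(\theta)\,d\theta\le2\cdot4^{-T}$. These bounds are summable, so $p_T(\theta)\to0$ for almost every $\theta$. For such a $\theta$,

$$\mathbb E_\theta R_T\ge(1-p_T(\theta))\,\frac T{2\log_{(k+2)}(8^T)}.$$

Since $\log_{(k+2)}(8^T)=o(\log_{(k)}T)$, the assertion follows. ∎

**Proof of Theorem 3.** For each pair $(\nu,C)$ of positive integers, run a thread that works in stages $J=0,1,\dots$. At the start of stage $J$, let $\ell$ be the best value the thread has seen, initially $0$.

For each $s=0,\dots,2C$, set $z=\ell+s2^{-J}$, run $\mathcal A_\nu$ on input $J$, and evaluate its output. Answer a query $(x,j)$ with YES exactly when $z-f(x)\le4\cdot2^{-j}$.

Consider a pair $(\nu,C)$ that works for $f$ in Theorem 5. If $f^*-\ell\le2C2^{-J}$ at the start of stage $J$, then one guess satisfies $0\le z-f^*\le2^{-J}$. Its answers are valid, so the stage ends with $f^*-\ell\le C2^{-J}$. The hypothesis holds for $J=0$, and hence for every $J$.

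This thread uses $O((J+1)^{m_\nu+1})$ evaluations through stage $J$. Enumerate the threads, and give thread $p$ the evaluation times that are odd multiples of $2^{p-1}$. This slows each thread by only a constant factor. ∎

## References

1. Y. Abbasi-Yadkori, A. Pacchiano, M. Phan. Regret balancing for bandit and RL model selection. arXiv:2006.05491.
2. A. Agarwal, D. Foster, D. Hsu, S. Kakade, A. Rakhlin. Stochastic convex optimization with bandit feedback. *NIPS*, 2011.
3. P. Auer, R. Ortner, C. Szepesvári. Improved rates for the stochastic continuum-armed bandit problem. *COLT*, 2007.
4. P. Bartlett, V. Gabillon, M. Valko. A simple parameter-free and adaptive approach to optimization under a minimal local smoothness assumption. *ALT*, 2019.
5. E. Bierstone, P. Milman. Semianalytic and subanalytic sets. *Publ. Math. IHÉS* 67, 1988.
6. S. Bubeck, R. Munos, G. Stoltz, C. Szepesvári. X-armed bandits. *JMLR* 12, 2011.
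7. A. D. Bull. Adaptive-treed bandits. *Bernoulli* 21, 2015.
8. R. Combes, A. Proutière. Unimodal bandits without smoothness. arXiv:1406.7447.
9. L. van den Dries. *Tame Topology and O-minimal Structures*. Cambridge University Press, 1998.
10. L. van den Dries, C. Miller. Geometric categories and o-minimal structures. *Duke Math. J.* 84, 1996.
11. J.-B. Grill, M. Valko, R. Munos. Black-box optimization of noisy functions with unknown smoothness. *NIPS*, 2015.
12. H. Hadiji. Polynomial cost of adaptation for X-armed bandits. *NeurIPS*, 2019.
13. J. Kiefer. Sequential minimax search for a maximum. *Proc. AMS* 4, 1953.
14. R. Kleinberg, A. Slivkins, E. Upfal. Bandits and experts in metric spaces. *J. ACM* 66, 2019.
15. L. Levin. Universal sequential search problems. *Problems Inform. Transmission* 9, 1973.
16. Y. Liu, Y. Wang, A. Singh. Smooth bandit optimization: generalization to Hölder space. *AISTATS*, 2021.
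17. A. Locatelli, A. Carpentier. Adaptivity to smoothness in X-armed bandits. *COLT*, 2018.
18. C. Miller. Exponentiation is hard to avoid. *Proc. AMS* 122, 1994.
19. C. Miller. Expansions of the real field with power functions. *Ann. Pure Appl. Logic* 68, 1994.
20. R. Munos. Optimistic optimization of a deterministic function without the knowledge of its smoothness. *NIPS*, 2011.
21. M. Potfer, V. Perchet. Instance-dependent stochastic Lipschitz bandit. arXiv:2605.29748.
22. A. Slivkins. Multi-armed bandits on implicit metric spaces. *NIPS*, 2011.
23. M. Valko, A. Carpentier, R. Munos. Stochastic simultaneous optimistic optimization. *ICML*, 2013.
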